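\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}
\newtheorem*{Notation}{Notation}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Rational double points over imperfect fields]{Which rational double points occur on del Pezzo surfaces over imperfect fields?}
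\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Stadlmayr's classification of rational double points on del Pezzo surfaces from algebraically closed to separably closed fields. A collection of twisted forms of rational double points, prescribed up to formal isomorphism, occurs on a geometrically normal del Pezzo surface of degree $d$ as soon as it does so over the algebraic closure. We list the Dynkin diagrams, simply laced or not, that arise. Over every imperfect field, we also determine the geometric singularities of geometrically normal regular del Pezzo surfaces: there are $30$, $8$, $3$ and $1$ non-smooth possibilities in characteristic $2$, $3$, $5$ and $7$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$ with algebraic closure $\kb$. An \emph{RDP del Pezzo surface} over $k$ is a normal projective surface $X$ with $H^0(X,\cO_X)=k$ and $-K_X$ ample, all of whose non-regular points are rational double points (RDPs). Imperfect ground fields cannot be avoided in the study of these surfaces, since they appear as soon as one takes the generic fiber of a del Pezzo fibration in positive characteristic.

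\begin{Question}\label{Q}
Which rational double points occur on RDP del Pezzo surfaces over $k$?
\end{Question}

For $k=\kb$, this was answered by Du Val \cite{DuVal} if $p=0$ and by Stadlmayr \cite[Theorem 1.2]{Sta} in general. Let $\Gamma$ be a configuration of RDPs, with Artin's coindices \cite{Artin} written as superscripts, and let $\Gamma'$ be its root lattice. Her theorem says that $\Gamma$ occurs if and only if one of the following holds, in which case we say that $\Gamma$ \emph{satisfies} (S):
\begin{itemize}
\item $p\neq 2$, the lattice $\Gamma'$ embeds into $E_8$, and $\Gamma'\notin\{D_4+4A_1,8A_1,7A_1\}$.
\item $p=2$, all points are of type $A$, $\Gamma'$ embeds into $E_8$, and $\Gamma'\notin\{2A_3+2A_1,A_3+4A_1,6A_1\}$.
\item $p=2$ and $\Gamma$ is one of the following, where one summand is chosen from each pair of braces:
\begin{gather*}
D_4^0+\{0,A_1,A_2,3A_1,4A_1,D_4^0\},\qquad \{D_4^1,D_5^1\}+\{0,A_1,2A_1,A_2,A_3\},\\
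\{D_5^0,E_6^0,E_6^1\}+\{0,A_1,A_2\},\qquad D_6^0+\{A_1,2A_1\},\qquad \{D_6^2,E_7^0,E_7^3\}+\{0,A_1\},\\
D_6^1,\quad D_7^1,\quad D_7^2,\quad D_8^0,\quad D_8^3,\quad E_7^2,\quad E_8^0,\quad E_8^3,\quad E_8^4.
\end{gather*}
\end{itemize}

If $k$ is imperfect, the singularities of $X_{\kb}$ do not determine those of $X$, even when $k$ is separably closed. For example, if $p=2$ and $a\notin k^2$, then adding $ay^4$, $ax^2$, $ay^2$ or $a$ to $z^2+x^3+y^5$ gives a point of type $F_4$, $B_2$, $A_1$, or a regular point, and all four become $E_8^0$ over $\kb$. The earlier work closest to ours is the following:
\begin{itemize}
\item Lipman \cite[\S 24]{Lipman} described RDPs with arbitrary residue fields. Hirokado \cite{Hir04} and Schr\"oer \cite{Sch} studied which RDPs arise from regular points by base change. Equisingular families of RDPs were computed by Hirokado, Ito and Saito \cite{HIS}, \cite{Hir19}. These results are local.
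\item Bernasconi and Tanaka \cite{BT} proved that RDP del Pezzo surfaces are geometrically normal if $p\geq5$, and that regular ones are smooth if $p\geq 11$. Examples of non-smooth regular del Pezzo surfaces can be found in \cite{FS} and \cite{BT}. The surfaces with global vector fields, classified for odd $p$ by Martin and Stadlmayr \cite{MS}, are a source of inseparable twists.
\end{itemize}
Here we answer Question \ref{Q} for geometrically normal surfaces over all separably closed fields. As in \cite{Sta}, singularities are prescribed up to formal isomorphism.

We need some terminology, which is made precise in Section \ref{S2}. Let $k$ be separably closed. A \emph{form} of an RDP is the complete local $k$-algebra $R$ of a point on a surface that becomes an RDP $\bar R$ over $\kb$. The \emph{type} of $R$ is the Dynkin diagram of its own minimal resolution, with $A_0$ standing for a regular point. Its \emph{geometric type} is the isomorphism class of $\bar R$. A configuration $\Gamma=\sum_i R_i$ of forms \emph{occurs} on $X$ if the $R_i$ are, as $k$-algebras, the completed local rings at the non-smooth points of $X$. We put $\bar\Gamma=\sum_i\bar R_i$.

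\begin{Theorem}\label{main}
Let $k$ be a separably closed field.
\begin{enumerate}
\item For a configuration $\Gamma$ of forms of RDPs over $k$ and $1\leq d\leq 9$, the following are equivalent:
\begin{itemize}
\item $\Gamma$ occurs on a geometrically normal RDP del Pezzo surface of degree $d$ over $k$.
\item $\bar\Gamma$ occurs on an RDP del Pezzo surface of degree $d$ over $\kb$.
\end{itemize}
In particular, $\Gamma$ occurs in some degree if and only if $\bar\Gamma$ satisfies \emph{(S)}.
\item Assume that $k$ is imperfect. For RDPs $\Gamma_1,\dots,\Gamma_n$ over $\kb$ and types $T_1,\dots,T_n$, the following are equivalent:
\begin{itemize}
\item There is a geometrically normal RDP del Pezzo surface over $k$ with exactly $n$ non-smooth points, the $i$-th of which has type $T_i$ and geometric type $\Gamma_i$.
\item $\sum_i\Gamma_i$ satisfies \emph{(S)}, and each $T_i$ is the Dynkin diagram of $\Gamma_i$ or is listed next to $\Gamma_i$ in Table \ref{Types}.
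\end{itemize}
\end{enumerate}
\end{Theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|c|c|l|}
\hline
p&\text{geometric type}&\text{further types over }k\\ \hline\hline
\text{any}&A_{mp^e-1}&A_{m-1}\\ \hline
5&E_8^0&A_0\\ \hline
3&E_6^0,\ E_8^0&G_2,\ A_0\\
&E_6^1,\ E_8^1&G_2\\
&E_7^0&A_1\\ \hline
2&D_4^0&B_2,\ A_1,\ A_0\\
&D_4^1&B_2,\ A_1\\
&D_5^0&C_3,\ B_2,\ A_1,\ A_0\\
&D_5^1&C_3,\ A_1\\
&D_6^0,\ D_6^1&C_4,\ C_3,\ B_3,\ B_2,\ A_1,\ A_0\\
&D_6^2&C_4,\ B_3,\ B_2\\
&D_7^1&C_5,\ C_4,\ C_3,\ A_1\\
&D_7^2&C_5,\ B_2\\
&D_8^0&C_6,\ C_5,\ C_4,\ C_3,\ B_4,\ B_3,\ B_2,\ A_1,\ A_0\\
&D_8^3&C_6,\ B_4,\ B_3\\
&E_6^0&A_2\\
&E_7^0,\ E_7^2&F_4,\ B_3,\ B_2,\ A_1,\ A_0\\
&E_7^3&F_4\\
&E_8^0&F_4,\ B_2,\ A_1,\ A_0\\
&E_8^3&F_4,\ A_1\\ \hline
\end{array}
\]
\caption{Types of forms of the RDPs that occur on del Pezzo surfaces}\label{Types}
\end{table}

Thus, the forms at different points can be chosen independently. For instance, $G_2+A_2$ occurs if $p=3$, while $F_4+A_1$, $2B_2$ and $B_2+4A_1$ occur if $p=2$. In characteristic $2$ there is also a surface whose non-regular points are six points of type $A_1$, which is impossible over $\kb$.

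For regular surfaces, we do not need $k$ to be separably closed.

\begin{Theorem}\label{regular}
Let $k$ be any imperfect field. A non-empty configuration of RDPs is that of $X_{\kb}$ for a geometrically normal regular del Pezzo surface $X$ over $k$ if and only if it is one of the following:
\begin{itemize}
\item $p=7$: $A_6$.
\item $p=5$: $A_4$, $2A_4$, $E_8^0$.
\item $p=3$: $A_2$, $2A_2$, $3A_2$, $4A_2$, $A_8$, $E_6^0$, $E_6^0+A_2$, $E_8^0$.
\item $p=2$: $nA_1$ $(n=1,2,3,4,5,7,8)$, $A_3+nA_1$ $(n=0,1,2,3)$, $2A_3$, $2A_3+A_1$, $A_7$, $A_7+A_1$, $D_4^0+nA_1$ $(n=0,1,3,4)$, $2D_4^0$, $D_5^0$, $D_5^0+A_1$, $D_6^0+A_1$, $D_6^0+2A_1$, $D_6^1$, $D_8^0$, $E_7^0$, $E_7^0+A_1$, $E_7^2$, $E_8^0$.
\end{itemize}
\end{Theorem}

Taking for $k$ a function field, we see that these $42$ configurations are precisely the singularities of normal geometric generic fibers of del Pezzo fibrations with smooth total space. Each of them already occurs for a threefold over an open subset of the affine line.

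\begin{Remark}
Theorem \ref{main} becomes false if either hypothesis is dropped, and we do not give a classification in that generality. Over $\mathbb{R}$, a point of type $D_8$ on whose diagram complex conjugation acts non-trivially lies on no RDP del Pezzo surface, since the diagram automorphism of $D_8$ does not extend to $E_8$. (Galois twists over finite fields are studied in \cite{BH}.) If $p=3$ and $a\notin k^3$, the geometrically non-normal surface $y^2=x^3+as^3t^3$ in $\bbP(1,1,2,3)$ is regular apart from two points of type $G_2$, whereas Theorem \ref{main} allows at most one such point.
\end{Remark}

\begin{Remark}
For $p=2$, the list of RDPs with a regular form in the introduction of the arXiv version of \cite{Sch} contains $E_6^0$, and contains neither $D_6^1$ nor $E_7^2$. Lemma \ref{residue}(2) and Equation \eqref{newregular} show that these three entries have to be changed. We do not use that list.
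\end{Remark}

The article is organized as follows. Section \ref{S2} collects basic properties of forms of RDPs. In Section \ref{S3}, we prove Theorem \ref{main}(1) by showing that surfaces with prescribed singularities are parametrized by a smooth $k$-scheme. For most surfaces, there are no local-to-global obstructions to deformations. The surfaces without a smooth anti-canonical curve need a different argument. This reduces Question \ref{Q} to a local problem, which is solved in Section \ref{S4}. Section \ref{S5} gives the equations that prove Theorem \ref{regular}.

\begin{Notation}
Theorem \ref{main} says nothing beyond \cite{Sta} if $k$ is perfect. So, from now on, $k$ is imperfect and $a\in k\setminus k^p$. In Sections \ref{S2}--\ref{S4}, $k$ is separably closed.
\end{Notation}

\section{Rational double points over imperfect fields}\label{S2}

By \cite{Artin}, an RDP $\{f=0\}$ over $\kb$ is determined by its Dynkin diagram and its Tjurina number $\tau$, the colength of the ideal $J=(f,f_x,f_y,f_z)$. We use the following of Artin's equations.
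\begin{itemize}
\item If $p=2$, then $D_{2N}^0$ and $D_{2N+1}^0$ are $z^2+x^2y+xy^N$ and $z^2+x^2y+y^Nz$. Adding $xy^{N-r}z$ gives coindex $r$, for $1\leq r\leq N-1$. In all these cases, $\tau=4N-2r$.
\item $E_7^0$ and $E_8^0$ are $z^2+x^3+xy^3$ and $z^2+x^3+y^5$. Moreover, $E_6^0$ is $z^2+x^3+y^2z$ if $p=2$ and $z^2+x^3+y^4$ if $p=3$.
\item If $p=2$, adding $y^3z$ gives $E_7^2,E_8^3$, with $\tau=10$. Adding $xyz$ gives the points $E_6^1,E_7^3,E_8^4$ of maximal coindex, with $\tau=6,8,8$.
\item If $p=3$, adding $x^2y^3$ gives $E_8^1$, with $\tau=10$. Adding $x^2y^2$ gives the points $E_6^1,E_7^1,E_8^2$ of maximal coindex, with $\tau=7,7,8$.
\end{itemize}
For $E_8^1$ if $p=5$, and for $E_8$ if $p>5$, we have $\tau=8$.

\begin{Definition}
A \emph{form} of an RDP is a $k$-algebra $R=\widehat\cO_{U,u}$, where $u$ is a closed point of a surface $U$ over $k$ such that $U_{\kb}$ has an RDP at the unique point above $u$. We write $\bar R$ for the completed local ring at that point and $L$ for the residue field of $R$.
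\end{Definition}

Three functions whose differentials generate $\Omega_{U/k}$ at $u$ define an unramified map to $\bbA^3_k$. This map preserves the residue field at $u$, since $L/k$ is purely inseparable. Hence $R=S/(f)$, where $(S,\fm)$ is the completed local ring of $\bbA^3_k$ at a closed point. We write $(\bar S,\bar\fm)$ for the corresponding ring over $\kb$. Note that $f\in\bar\fm^2$, although $f$ need not lie in $\fm^2$.

\begin{Lemma}\label{basic}\leavevmode
\begin{enumerate}
\item Let $Y\to U$ be the minimal resolution of $u$. Then $Y\to U$ is crepant, and $Y_{\kb}$ is obtained from the minimal resolution of $U_{\kb}$ at $u$ by contracting some of the exceptional curves. In particular, $R$ is regular or an RDP.
\item If $X$ is a geometrically normal RDP del Pezzo surface, then $X_{\kb}$ is an RDP del Pezzo surface.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By minimality, $K_{Y/U}=-A$ with $A$ effective. The relative canonical divisor of the normalization of $Y_{\kb}$ over $U_{\kb}$ is minus the sum of the conductor and the pullback of $A$. Since RDPs are canonical, both vanish. So $Y_{\kb}$ is normal and crepant over $U_{\kb}$, which gives the claim.

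(2) Otherwise, $X_{\kb}$ is a cone over an elliptic curve by \cite{HW}. Such a cone is not $\mathbb{Q}$-factorial, as $\kb$ is not algebraic over $\bbF_p$. But $X$ is $\mathbb{Q}$-factorial, and this is preserved by purely inseparable base change.
\end{proof}

An exceptional curve $C_\alpha\subseteq Y$ satisfies $C_\alpha^2=-2h_\alpha$, where $h_\alpha=\dim_kH^0(\cO_{C_\alpha})$. These curves are the simple roots of a root system \cite[\S 24]{Lipman}, whose diagram is the \emph{type} of $R$. We write $B_j$ if the $h_\alpha$ are in the ratio $2:\dots:2:1$ and $C_j$ if they are in the ratio $1:\dots:1:2$. We identify $C_2=B_2$, $C_1=B_1=A_1$ and $C_0=A_0$.

The next lemma is a version of Tougeron's determinacy argument \cite{Tou}. Put
\[
Z(R)=\Spec S/\bigl((f)+J^3\bigr).
\]
This finite $k$-scheme depends only on $R$, and $Z(R)_{\kb}=Z(\bar R)$.

\begin{Lemma}\label{determinacy}
Let $X$ be a surface over $k$ such that $X_{\kb}$ has at worst RDPs. If there is a closed immersion $Z(R)\to X$ with image $x$, then $\widehat\cO_{X,x}\cong R$ as $k$-algebras.
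\end{Lemma}

\begin{proof}
As $Z(\bar R)$ has embedding dimension $3$, the point $x$ is not smooth. Write $\widehat\cO_{X,x}=S'/(f')$ as above. Lifting the images of the three coordinates gives a homomorphism $S'\to S$. It is an isomorphism, because over $\kb$ it is bijective on cotangent spaces. So we may assume $f'=uf+g$ with $g\in J^3$. Since $f'\notin\bar\fm^3$, the element $u$ is a unit. After multiplying $f'$ by a unit, we therefore have
\[
f'=f+\sum_{i,j}c_{ij}f_if_j,\qquad c_{ij}\in\fm,
\]
where the $f_i$ are the partial derivatives with respect to the coordinates $x_i$. For $\eta_{ij}\in\fm$, the substitution $x_i\mapsto x_i+\sum_j\eta_{ij}f_j$ is a $k$-automorphism of $S$. By Taylor's formula with divided powers, it sends $f$ to $f+\sum(\eta_{ij}+Q_{ij}(\eta))f_if_j$, where the $Q_{ij}$ are power series over $S$ of order at least $2$. The equations $\eta_{ij}+Q_{ij}(\eta)=c_{ij}$ can be solved by Hensel's lemma.
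\end{proof}

\section{From rational double points to del Pezzo surfaces}\label{S3}

Let $X_0$ be an RDP del Pezzo surface of degree $d$ over $\kb$. Recall from \cite{Dem}, \cite{HW} that $H^1(X_0,\cO(-mK_{X_0}))=0$ for all $m$, and that $X_0$ embeds anti-canonically into $\bbP=\bbP^d$ if $d\geq3$. If $d=2$, it is a quartic in $\bbP=\bbP(1,1,1,2)$, and if $d=1$, it is a sextic in Weierstra{\ss} form in $\bbP=\bbP(1,1,2,3)$, with coordinates $s,t,x,y$. It avoids the singular points of $\bbP$. We let $T^1$ be the sum of the spaces $\bar S/J$ over the singular points of $X_0$.

\subsection{Surfaces with a smooth anti-canonical curve}
Let $H$ be the affine $k$-space of equations of the appropriate degree if $d\leq3$, and the Hilbert scheme of $\bbP_k^d$ if $d\geq4$. Let $\cX\to H$ be the universal family. The following is well known in characteristic $0$; see \cite[Proposition 3.1]{HP}.

\begin{Lemma}\label{unobstructed}
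If $|-K_{X_0}|$ has a smooth member, then $H$ is smooth at $[X_0]$ and its tangent space at this point surjects onto $T^1$.
\end{Lemma}

\begin{proof}
By Serre duality, $H^2(T_{X_0})$ is dual to the space of sections of $\Omega(K_{X_0})$ on the smooth locus. A smooth $C\in|-K_{X_0}|$ lies in the smooth locus, and $\Omega(K_{X_0})|_C$ is an extension of line bundles of degrees $-d$ and $-2d$. Such curves cover a dense subset, so $H^2(T_{X_0})=0$.

The Euler sequence gives $H^1(T_\bbP|_{X_0})=0$. Thus, in the exact sequence
\[
0\to T_{X_0}\to T_\bbP|_{X_0}\to N_{X_0/\bbP}\to T^1\to0,
\]
the image of the middle map has vanishing $H^1$. Hence $H^0(N_{X_0/\bbP})\to T^1$ is surjective and $H^1(N_{X_0/\bbP})=0$. As $X_0$ is a local complete intersection, both claims follow.
\end{proof}

\subsection{Surfaces without a smooth anti-canonical curve}
These surfaces were studied by Kawakami and Nagaoka \cite{KN}. If a singularity is given by $f=v^p-g(x,y)$, then
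\[
\bar S/J=M\oplus vM\oplus\dots\oplus v^{p-1}M,\qquad M=\kb[[x,y]]/(g_x,g_y),
\]
and $M$ is the kernel of $\partial/\partial v$ on $\bar S/J$.

\begin{Lemma}\label{zariski}
Assume that $|-K_{X_0}|$ has no smooth member. Then $(p,d)$ is $(2,2)$, $(2,1)$ or $(3,1)$, and $X_0$ has an equation $v^p=g$, where $v$ is a coordinate of $\bbP$ and $g$ is homogeneous in the other three. The homogeneous polynomials of degree $\deg g$ in these three coordinates surject onto the sum of the spaces $M$ over the singular points.
\end{Lemma}

\begin{proof}
By Bertini's theorem, $d\leq2$. Let $d=2$. The double cover $X_0\to\bbP^2$ has rank at least $1$ at smooth points, so each smooth ramification point is singular on the preimage of only one line. If the cover were separable, a general line would therefore have smooth preimage. Hence $p=2$ and $X_0$ is given by $v^2=g$. The zero scheme $W$ of $dg\in H^0(\Omega_{\bbP^2}(4))$ is finite with coordinate ring $\bigoplus M$. The Koszul resolution
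\[
0\to\cO(-1)\to T_{\bbP^2}\to\mathcal I_W(4)\to0
\]
shows that $H^1(\mathcal I_W(4))=0$, as required.

If $d=1$, the anti-canonical pencil is quasi-elliptic. So the equation is $y^2=x^3+a_2x^2+a_4x+a_6$ with $p=2$, or $x^3=y^2-a_6$ with $p=3$, where the $a_i$ are homogeneous of degree $i$ in $s,t$. We may assume that no singular point lies on $t=0$, and we set $t=1$. If $p=3$, then $\bigoplus M=\kb[s]/(a_6')$ with $\deg a_6'\leq4$, and we are done. If $p=2$, then $\bigoplus M=\kb[s,x]/(g_s,g_x)$, where $g_s$ and $g_x$ have weighted degree at most $4$. Their parts of degree $4$ form a regular sequence, since a non-trivial common zero would give a singular point on $t=0$. So the quotient is spanned by monomials of degree at most $4+4-1-2=5$.
\end{proof}

For these surfaces, we let $H$ be the affine $k$-space of all polynomials $g$ as in Lemma \ref{zariski}, and $\cX\to H$ the family $v^p=g$.

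\subsection{Proof of Theorem \ref{main}(1)}
One implication is Lemma \ref{basic}(2). For the other, let $\Gamma=\sum R_i$ and suppose that $\bar\Gamma$ occurs on $X_0$. Put $Z=\coprod Z(R_i)$. The pairs $(h,\varphi)$, where $h\in H$ and $\varphi\colon Z\to\cX_h$ is a closed immersion, form an open subscheme $I$ of a Weil restriction. Thus, $I$ is a scheme locally of finite type \emph{over $k$}. Identifying the $\bar R_i$ with the singularities of $X_0$ gives a point $\xi\in I(\kb)$.

\begin{Proposition}\label{smooth}
The scheme $I$ is smooth over $k$ at $\xi$.
\end{Proposition}

\begin{proof}
Let $A'\to A$ be a small extension of local Artin $\kb$-algebras with kernel $\kb\epsilon$, and let $(h,\varphi)\in I(A)$ reduce to $\xi$. Lift $h$ to $h'\in H(A')$. Lifting the coordinates of $\varphi$ and substituting them into local equations of $\cX_{h'}$ yields an element of $T^1$, which is the obstruction to lifting $\varphi$. Changing $h'$ by a tangent vector changes the obstruction by the image of this vector in $T^1$. In the situation of Lemma \ref{unobstructed}, this finishes the proof.

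In the situation of Lemma \ref{zariski}, it suffices to show that, at each singular point, the obstruction lies in $M$. Let $f=v^p-g(x,y)$ be the local equation of $X_0$. The lifted coordinates of $\varphi$ can be taken to define an automorphism of $A'[[x,y,v]]$ that is the identity modulo $\fm_{A'}$. Apply it to the equation of $\cX_{h'}$. Up to a unit that is $1$ modulo $\fm_{A'}$, the result is
\[
F=f+\epsilon m+j,\qquad j\in J^3A'[[x,y,v]],
\]
where $m\in\bar S$ represents the obstruction.

Since $f,f_x,f_y$ is a regular sequence generating $J$, the algebra $B=A'[[x,y,v]]/(F,F_x,F_y)$ is flat over $A'$ with closed fiber $\bar S/J$. The quotient $B/(F_v)$ is the Tjurina algebra of $F$, so it is isomorphic to the Tjurina algebra of the equation $v^p-g'(x,y)$ of $\cX_{h'}$. The latter is a complete intersection, and hence it is also flat with closed fiber $\bar S/J$. Therefore $F_v=0$ in $B$.

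We have $JB\subseteq\epsilon B+J^2B$ and $\epsilon JB=0$. So $J^2B\subseteq J^3B$, and $J^2B=0$ by Nakayama's lemma. It follows that $0=F_v=\epsilon m_v$ in $B$. By flatness, $m_v\in J$, which means that the class of $m$ lies in $M$.
\end{proof}

There is an open neighborhood of $[X_0]$ in $H$ over which all geometric fibers are RDP del Pezzo surfaces of degree $d$ whose total Tjurina number is at most that of $X_0$. A non-empty smooth scheme over a separably closed field has a rational point. So, by Proposition \ref{smooth}, there is a point $(h,\varphi)\in I(k)$ with $h$ in this neighborhood. By Lemma \ref{determinacy}, the surface $\cX_h$ has distinct points with completed local rings $R_i$. These exhaust its total Tjurina number, so $\cX_h$ is smooth elsewhere. By Lemma \ref{basic}(1), it is an RDP del Pezzo surface. This proves Theorem \ref{main}(1).\qed

\medskip
What remains of Question \ref{Q} is purely local:

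\begin{Question}\label{Qlocal}
Which types do the forms of the RDPs appearing in (S) have?
\end{Question}

\section{Classification of the types of forms}\label{S4}

We show that Table \ref{Types} answers Question \ref{Qlocal}. Together with Theorem \ref{main}(1), this proves Theorem \ref{main}(2). Artin's equation itself always defines a form whose type is the Dynkin diagram of $\bar R$. Local equations like those below appear in \cite{Lipman}, \cite{Sch}, \cite{HIS} and \cite{Hir19}, and we claim no novelty for individual ones.

\subsection{Residue fields}
Parts (1) and (2) of the next lemma follow ideas of \cite{Sch}. We write $\Delta$ for the Dynkin diagram of $\bar R$ and $\det\Delta$ for the determinant of its Cartan matrix.

\begin{Lemma}\label{residue}
Let $R$ be a form with residue field $L$.
\begin{enumerate}
\item If $p\nmid\tau$, then $L=k$.
\item If $R$ is regular, then $L\neq k$ and $\det\Delta$ is a power of $p$.
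\item Let $p=2$. If $\bar R$ is $D_7^1$, $E_8^3$, or of type $D$ or $E$ with maximal coindex, then $L=k$. If $\bar R$ is $D_6^1$ and $L\neq k$, then $R$ is regular.
\item If $p=2$, $\bar R$ is $D_5^0$ and $L=k$, then the blow-up of the closed point is not regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The degree $[L:k]$ is a power of $p$ and divides $\dim_kS/J=\tau$.

(2) A regular rational point is smooth, so $L\neq k$. Every divisor on the henselization of $U_{\kb}$ has a $p$-power multiple that comes from the henselization of $U$, and this multiple is principal. So the local class group, which has order $\det\Delta$, is a $p$-group.

(3) The ideal $\mathfrak n=\fm\bar S$ has colength $[L:k]$ and contains every proper ideal of $S$. Let $\fb$ be the ideal generated by $J$ and the partial derivatives of its elements. The ideals $J$, $\fb$ and $(J:\fb)$ commute with the flat extension $S\to\bar S$ and can be computed from Artin's equation. For maximal coindex, the term $xyz$ gives $\fb\bar S=\bar\fm$, so $L=k$.

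For $D_6^1$, $D_7^1$ and $E_8^3$, we find $\fb\bar S=(x^2,y^2,z^2)$ and $J\bar S=(x^2,z^2,y^2\ell_1,y^2\ell_2)$, where $(\ell_1,\ell_2)$ is $(x,y+z)$, $(z,x+y)$ and $(y,z)$, respectively. Thus, $(J:\fb)\bar S$ is a proper ideal containing the ideal $(\ell_1,\ell_2,x^2,z^2)$ of colength $2$. If $L\neq k$, the latter must be $\mathfrak n$. On the line $\ell_1=\ell_2=0$, the function $f$ vanishes to order at most $3$. Hence $f\notin\mathfrak n^2$, and $R$ is regular. Then $f$ is one of three generators of $\mathfrak n$, so $f\notin\bar\fm\mathfrak n$. For $D_7^1$ and $E_8^3$, this contradicts $f\in(z^2)+\bar\fm^3\subseteq\bar\fm\mathfrak n$.

(4) Write $f=q+c+\cdots$ over $k$, with $q$ quadratic and $c$ cubic. The tangent vectors $w$ with $\partial_wc\in\kb q$ form a subspace defined over $k$. Since $q$ is a square over $\kb$, this subspace does not depend on the coordinates or the equation. For $z^2+x^2y+y^2z$, it is the line $y=z=0$. The corresponding point of the blow-up is rational and not smooth, hence not regular.
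\end{proof}

\subsection{Partial resolutions}
Let $\Delta_0\subseteq\Delta$ be the set of curves contracted in $Y_{\kb}$, as in Lemma \ref{basic}. In analogy with the indices of semisimple groups \cite{Tits}, we call these vertices \emph{black} and the others \emph{white}. The white vertices $\alpha$ correspond to the curves $C_\alpha$. Each black component is the diagram of an RDP with a regular form, so its determinant is a power of $p$.

For a white vertex $\alpha$, let $\Delta_\alpha$ be the component of $\Delta_0\cup\{\alpha\}$ containing $\alpha$. We call $(\Delta_\alpha,\Delta_\alpha\setminus\alpha)$ the \emph{piece} of $\alpha$. Contracting only $C_\alpha$ on $Y$ gives a form of type $A_1$ with geometric diagram $\Delta_\alpha$.

The coindices of the RDPs on these partial resolutions are given by \cite[Lemma 4.9]{Mat}: if $r_{\max}$ denotes the maximal coindex of a diagram, then contracting a connected subdiagram $\Delta'$ on the minimal resolution of an RDP with diagram $\Delta$ and coindex $r$ yields the coindex
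\begin{equation}\label{coindex}
r'=\max\{0,\ r_{\max}(\Delta')-r_{\max}(\Delta)+r\}.
\end{equation}
Below, $D_0$ is empty, $D_2=2A_1$ and $D_3=A_3$. The letter $q$ denotes a power of $p$, possibly $1$.

\begin{Lemma}\label{pieces}
The piece of a white vertex $\alpha$ is one of the following:
\begin{itemize}
\item $(A_{2q-1},2A_{q-1})$, with $h_\alpha=q$.
\item $p=3$: $(E_7,E_6)$, with $h_\alpha=3$.
\item $p=2$: $(D_{m+q},D_m+A_{q-1})$, where $m\neq1$ and $m+q\geq4$, with $h_\alpha=2$ if $q=1$ and $h_\alpha=q/2$ otherwise.
\item $p=2$: $(E_7,D_6)$ or $(E_8,E_7)$, with $h_\alpha=1$; or $(E_7,D_5+A_1)$ or $(E_8,D_7)$, with $h_\alpha=2$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $R$ has type $A_1$. Then $Y$ is the blow-up of the closed point, $C_\alpha$ is an integral conic over $L$, and $h_\alpha=[L:k]$. Let $n_\alpha$ be the coefficient of $\alpha$ in the highest root. This is the multiplicity of the closed fiber $C_\alpha\otimes_L\kb$ of $Y_{\kb}\to U_{\kb}$. So $n_\alpha=1$, or $n_\alpha=p=2$.

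Now, $C_\alpha\otimes_k\kb$ is $h_\alpha n_\alpha$ times a curve of self-intersection $-\det\Delta/\det\Delta_0$. Since $C_\alpha^2=-2h_\alpha$, we get
\[
h_\alpha=\frac{2\det\Delta_0}{n_\alpha^2\det\Delta}.
\]
Both $h_\alpha$ and $\det\Delta_0$ are powers of $p$. In type $A$, with $\Delta_0=A_{q-1}+A_{q'-1}$, we have $h_\alpha=2qq'/(q+q')$, which forces $q=q'$. In type $D$, the formula gives the stated values, and these force $p=2$. In type $E$, the vertices with $n_\alpha\leq2$ that are not listed give $(E_6,D_5)$ with $h_\alpha=8/3$, and $(E_6,A_5)$, $(E_6,A_4+A_1)$, $(E_7,A_6)$ with $n_\alpha=2$. None of them is possible.
\end{proof}

\begin{Proposition}\label{index}
If there are both black and white vertices, then one of the following holds.
\begin{enumerate}
\item $\Delta=A_{mq-1}$ and $\Delta_0=mA_{q-1}$. The type is $A_{m-1}$.
\item $p=2$, $\Delta=D_n$ and $\Delta_0=jA_{q-1}+D_m$, where $n=jq+m$ and $m\neq1$. The type is $C_j$ if $q=1$ and $B_j$ otherwise. If $m+q\geq4$, one of the pieces is $(D_{m+q},D_m+A_{q-1})$.
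\item $p=3$, and $(\Delta,\Delta_0;\text{type})$ is $(E_6,2A_2;G_2)$, $(E_7,E_6;A_1)$ or $(E_8,E_6;G_2)$.
\item $p=2$, and $(\Delta,\Delta_0;\text{type})$ is one of
\begin{gather*}
(E_6,D_4;A_2),\quad(E_7,3A_1;F_4),\quad(E_7,D_4;B_3),\quad(E_7,D_4+A_1;B_2),\\
(E_7,D_5+A_1;A_1),\quad(E_7,D_6;A_1),\\
(E_8,D_4;F_4),\quad(E_8,D_6;B_2),\quad(E_8,D_7;A_1),\quad(E_8,E_7;A_1).
\end{gather*}
\end{enumerate}
\end{Proposition}

\begin{proof}
In each listed case the curves $C_\alpha$ form a chain, and the type is read off from the values $h_\alpha$. So we only have to determine $\Delta_0$. By Lemma \ref{pieces}, a white vertex whose piece is of type $A$ separates two black chains of the same length $q-1$. This proves (1).

If $\Delta=D_n$, we can write $\Delta_0=A_{q_1-1}+\dots+A_{q_j-1}+D_m$ in the usual way, with $m\neq1$ and $j$ white vertices. The same observation shows that the $q_i$ are equal. If $m\geq2$, then $p=2$ because $\det D_m=4$. If $m=0$ and $p$ is odd, the last piece is $(A_3,A_2)$ or $(D_q,A_{q-1})$, which is impossible. This proves (2).

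Let $\Delta=E_n$, with the chain $1,3,4,\dots,n$ and the vertex $2$ attached to $4$. Suppose first that $4$ is white. The three arms are cut into black chains of lengths $q_1-1$, $q_2-1$, $q_3-1$, where $q_1\mid2$, $q_2\mid3$ and $q_3\mid n-3$ are powers of $p$. One of $q_1,q_2$ is $1$. So the piece of $4$ is of type $A$, and the other two $q_i$ are equal. This gives $(E_6,2A_2)$ and $(E_7,3A_1)$.

Now let $4$ lie in a black component $B$. We claim that $B$ is not of type $A$. Assume that it is. If $2\notin B$, the piece of $2$ can only be $(D_4,A_3)$, and then the piece of $1$ is $(A_4,A_3)$, which is impossible. If $2\in B$ and $B\neq\{2,4\}$, the white neighbor of $4$ has a piece that is not of type $A$, so $p=2$ and $B$ is $\{2,4,3\}$ or $\{2,4,5\}$. For $B=\{2,4\}$, $\{2,4,3\}$, $\{2,4,5\}$, the vertex $3$, $1$, $6$, respectively, has a piece of type $A$ and is followed by fewer than $|B|$ vertices. This proves the claim.

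Hence $B\supseteq\{2,3,4,5\}$. If $p$ is odd, then $p=3$ and $\Delta_0=B=E_6$. Let $p=2$. If $1\in B$, then $B$ is $E_7$ or $D_5$. In the second case, the piece of $6$ is $(E_7,D_5+A_1)$, and $n=7$ since otherwise $8$ has the piece $(A_2,A_1)$. If $1\notin B$, then $B=D_m$, and $m\neq5$ because $(E_6,D_5)$ is not a piece. For $m=6,7$, we have $\Delta_0=B$. For $m=4$, the vertices beyond $6$ are cut into black chains of length $q-1$ with $q\mid n-5$. So $\Delta_0=D_4$, or $n=7$ and $\Delta_0=D_4+A_1$.
\end{proof}

In every characteristic, $xy+(z^{p^e}+a)^m$ defines a form of $A_{mp^e-1}$ of type $A_{m-1}$. By Lemma \ref{residue}(2) and Proposition \ref{index}, no other types occur. It remains to treat the geometric types $D$ and $E$. In what follows, $f$ denotes Artin's equation for the geometric type in question.

\subsection{Proof of Theorem \ref{main}(2) in characteristic at least $5$}
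By Proposition \ref{index}, a form whose type is not $\Delta$ is regular. By Lemma \ref{residue}(1) and (2), this requires $p=5$ and $\bar R=E_8^0$. In this case, $f+a$ is a regular form.\qed

\subsection{Proof of Theorem \ref{main}(2) in characteristic $3$}
By Lemma \ref{residue}(1) and (2), only $E_6^0$ and $E_8^0$ can have regular forms. By \eqref{coindex}, it follows that $E_7^1$ and $E_8^2$ cannot have a black $E_6$. So Proposition \ref{index} leaves only the entries of Table \ref{Types}.

Regular forms are given by $f+a$, and $z^2+x^3+x(y^3+a)$ is a form of $E_7^0$ of type $A_1$. For $E_6^0$, $E_6^1$, $E_8^0$ and $E_8^1$, consider $f+ay^3$. Blowing up the origin leaves one non-regular point, which is of type $A_1$ and has degree $3$. So the type is $G_2$. The substitution $x\mapsto x-a^{1/3}y$ shows that the geometric diagram is that of $f$, since $1+a^{2/3}\neq0$. For coindex $0$ it returns $f$ itself, and in the other two cases the Tjurina numbers are still $7$ and $10$.\qed

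\subsection{Proof of Theorem \ref{main}(2) in characteristic $2$}\label{char2}

\subsubsection*{No other types occur}
Lemma \ref{residue}(2) and (3) exclude $A_0$ wherever it is missing from Table \ref{Types}. Proposition \ref{index} then gives the table, except for $D_7^1$, $E_8^3$ and the RDPs of maximal coindex.

Let the coindex be maximal. By \eqref{coindex} and Lemma \ref{residue}, all black components are of type $A$, and all pieces of type $D$ have $h_\alpha=1$. In type $E$, this leaves $(E_7,3A_1)$. In type $D$, it leaves $(q,m)=(1,2),(2,0),(2,2),(2,3)$. These are the entries of the table.

For $D_7^1$ and $E_8^3$, we must exclude $B_2$. For $D_7^1$, this type requires $(q,m)=(1,5)$ or $(2,3)$. By \eqref{coindex}, we would obtain a form of type $A_1$ either of $D_6^1$ with $[L:k]=2$, or of $D_5^0$ with $L=k$. These contradict Lemma \ref{residue}(3) and (4), respectively. For $E_8^3$, we would have $\Delta_0=D_6$. The piece $(D_7,D_6)$ would give a form of $D_7^1$ with $[L:k]=2$, contradicting Lemma \ref{residue}(3).

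\subsubsection*{Recognizing the types $B_j$ and $C_j$}
Consider an equation
\begin{equation}\label{Bj}
z^2+ax^2+y^{2j+1}+\cdots\qquad\text{or}\qquad z^2+ax^2+y^j\ell(x,z)+\cdots,
\end{equation}
where $j\geq1$, $\ell\neq0$ is linear, and the dots are terms of higher weight. If $j=1$, one blow-up resolves the origin. If $j>1$, the blow-up has a single non-regular point, with an equation of the same shape for $j-1$. The exceptional curve is the conic $z^2+ax^2=0$, whose strict transform has $h=2$. Hence \eqref{Bj} has type $B_j$.

If $f$ is the equation of $D_n^r$ and $0\leq j\leq n-2$, then $f+ay^j$ has type $C_j$. Here, the point is $x=y=z^2+a=0$ for $j=0$, it is $y=z=x^2+a=0$ for $j=1$, and it is the origin otherwise. The claim is clear for $j\leq1$. For $j=2$, it follows from \eqref{Bj} with $x$ and $y$ exchanged. For $j\geq3$, a blow-up produces an exceptional line and a rational point of type $A_1$, and it replaces $(n,j)$ by $(n-2,j-2)$ in the chart of $y$. This adds two curves with $h=1$.

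\subsubsection*{Recognizing the geometric type $D_n^r$}
\begin{Lemma}\label{conic}
Let $F=z^2+c_1x^2+c_2xz+c_3z+c_4x+c_5$ with $c_i\in k[y]$, $c_1\in\{y,y+a\}$ and $y\mid c_2,c_3,c_4$. Assume that
\[
\delta=c_4^2+c_1c_3^2+c_2c_3c_4+c_2^2c_5
\]
vanishes to order $n\geq4$ at $y=0$, and put $N=\lfloor n/2\rfloor$. Then $F$ has exactly one non-smooth point on $y=0$. Its geometric type is $D_n^0$ if $c_2=0$, and $D_n^r$ if $c_2=y^{N-r}$ divides $c_3$ and $c_4$.
\end{Lemma}

\begin{proof}
We work over $\kb[[y]]$, where $F$ is a conic with half-discriminant $\delta$. After $z\mapsto z+\sqrt a\,x$ if necessary, $\ord c_1=1$. The conic has a point over the $C_1$-field $\kb((y))$. Reducing its homogeneous equation modulo $y$ and $y^2$ shows that this point has coordinates $x,z\in\kb[[y]]$. Translating it to the origin, we get $c_5=0$. These substitutions preserve $c_2$, $\delta$ and the divisibility assumptions.

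Now $n=\min\{2\ord c_4,\,2\ord c_3+1\}$. The origin is the only singular point on $y=0$. Up to coefficients and terms of higher weight, $F$ is $z^2+x^2y+xy^N$ if $n$ is even and $z^2+x^2y+y^Nz$ if $n$ is odd. So the diagram is $D_n$.

The algebra $\kb[[x,y,z]]/(F,F_y)$ is free of rank $4$ over $\kb[[y]]$, and the remaining derivatives are $c_2x+c_3$ and $c_2z+c_4$. If $c_2=0$, this gives $\tau=4N$. Otherwise, substituting $x=c_3/c_2$ and $z=c_4/c_2$ into $F$ and $F_y$ gives $\psi=\delta/c_2^2$ and $\psi'$. Hence $\tau=4\ord c_2+\min\{\ord\psi,\ord\psi'\}=4N-2r$.
\end{proof}

\subsubsection*{Forms of $D_n^r$}
Let $N=\lfloor n/2\rfloor$. By the above, the following are forms of $D_n^r$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|l|}
\hline
\text{equation}&\text{type}&\text{conditions}\\ \hline\hline
f+ay^j&C_j&0\leq j\leq n-2,\text{ and }j\geq n-2N+2r\text{ if }r>0\\
f+ax^2+y^{2j+1}&B_j&n\text{ even},\ \max\{r,1\}\leq j\leq N\\
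z^2+(y+a)x^2+xy^{N-r}z+y^{2r+1}&B_r&n\text{ odd},\ r>0\\ \hline
\end{array}
\]
They give all entries of Table \ref{Types} for $D_n^r$ except the regular form of $D_6^1$. For this one, consider
\begin{equation}\label{newregular}
z^2+y^3z+(x^2+a)(x+\varepsilon y),\qquad\varepsilon\in\{0,1\},
\end{equation}
which is regular at $y=z=x^2+a=0$. The substitutions $x\mapsto x+a^{1/2}$ and then $z\mapsto z+a^{1/4}x$ turn it into
\[
z^2+x^2(x+\varepsilon y)+a^{1/4}xy^3+y^3z,
\]
which has $\tau=10$. This is $D_6^1$ for $\varepsilon=1$ and $E_7^2$ for $\varepsilon=0$.

\subsubsection*{Forms of $E_n^r$}
The equation $z^2+x^3+(y^2+a)z$ defines a form of $E_6^0$ of type $A_2$. Apart from this one and \eqref{newregular}, the required forms are $f+am^2$, with $m$ as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|c|}
\hline
&F_4&B_3&B_2&A_1&A_0\\ \hline\hline
E_7^0&y^2&x&x+y^2&y&1\\
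E_7^2&y^2&x&x+y^2&y&\\
E_7^3&y^2&&&&\\
E_8^0&y^2&&x&y&1\\
E_8^3&y^2&&&y&\\ \hline
\end{array}
\]
The types $B_3$, $B_2$ and $A_1$ follow from \eqref{Bj} by using $m$ as a coordinate. For $m=y^2$, one blow-up leads to $z^2+ay^2+x^3y+\cdots$, which has type $B_3$. So there are four exceptional curves, and the type is $F_4$ by Proposition \ref{index}.

To check the geometric types, substitute $z\mapsto z+\sqrt a\,m$. This gives $f+\sqrt a\,mf_z$, which is $f$ for coindex $0$. Otherwise, the new terms are multiples of $xy^3$, $y^5$ or $y^4$, and $z\mapsto z+a^{1/4}y^2$ replaces $\sqrt a\,y^4$ by $a^{1/4}y^5$. The coefficient of $xy^3$ for $E_7$, or of $y^5$ for $E_8$, stays non-zero, and no term $xy^3$ appears for $E_8$. So the diagram is unchanged, and so is $\tau$. This completes the proof of Theorem \ref{main}.\qed

\section{Equations for regular del Pezzo surfaces}\label{S5}

Let $k$ now be any imperfect field. Regularity is preserved by passing to the separable closure. The configurations in Theorem \ref{regular} are exactly those that satisfy (S) and consist of RDPs for which Table \ref{Types} lists $A_0$. So no others occur, and it remains to construct surfaces over $k$.

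Fix a derivation $\partial$ of $k$ with $\partial a=1$, and let it act on the coefficients of polynomials. A hypersurface $F=0$ is regular wherever $\partial F\neq0$. All surfaces below are cubics in $\bbP^3$, quartics in $\bbP(1,1,1,2)$, or sextics in $\bbP(1,1,2,3)$, the last written with $t=1$.

\subsection{Purely inseparable covers}
Let $v^p=g$ be an RDP del Pezzo surface defined over $\bbF_p$, where $g$ does not involve $v$. As $k$ is infinite, there is a homogeneous polynomial $m$ of degree $\deg v$ in the other coordinates that vanishes at no singular point. Then $v^p=g+am^p$ is regular, and it is isomorphic to $v^p=g$ over $\kb$. We apply this to the following surfaces. Those of degree $1$ with a point of type $D$ or $E$ appear in the tables of \cite{Sta}.
\begin{itemize}
\item $p=3$: The cubics $w^3=xyz$ and $w^3=x^2z+xy^2$ give $3A_2$ and $E_6^0$. The sextics $x^3=y^2+b$ with $b=s^4+s^2$, $s^4$, $s^5$ give $4A_2$, $E_6^0+A_2$, $E_8^0$.
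\item $p=2$: The quartics $w^2=g$ with $g=xyz(x+y+z)$, $xyz(x+y)$, $x^2yz+xy^3$, $x^3z+xy^3$ give $7A_1$, $D_4^0+3A_1$, $D_6^0+A_1$, $E_7^0$.
\item $p=2$: The sextics $y^2=x^3+b$ with
\[
b=sx+s^5,\quad(s^3+s^2+s)x,\quad s^3,\quad(s^3+s^2)x,\quad s^2x+s^5,\quad s^3x,\quad s^5
\]
give $8A_1$, $D_4^0+4A_1$, $2D_4^0$, $D_6^0+2A_1$, $D_8^0$, $E_7^0+A_1$, $E_8^0$.
\end{itemize}

\subsection{The other configurations of type $A$ in characteristic $2$}
Consider
\[
y^2+sxy=x^3+cx^2+ax+a_6(s),\qquad\phi=a^2+s^2a_6,
\]
with $c\in k$ and $\deg a_6\leq6$. Over $s\neq0$, the substitution $y\mapsto y+a/s$ gives $y^2+sxy+cx^2+x^3=\phi/s^2$. So the non-smooth points there correspond to the multiple roots of $\phi$. A simple irreducible factor $s^q+b$ of $\phi$ gives a regular form of $A_{q-1}$. The same computation shows that the surface is smooth over $s=\infty$ if $\deg\phi\geq7$.

We can choose $a_6$ such that $\phi$ is a scalar multiple of $\omega\prod_i(s^{q_i}+a^{2i+1})$, where $q_i\in\{2,4,8\}$ and
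\[
\Bigl(\sum q_i,\ \omega\Bigr)=(2,\,s^5+1),\quad(4,\,s^3+1)\quad\text{or}\quad(8,\,1).
\]
Over $s\neq0$, this gives $A_1$, $2A_1$, $A_3$, $4A_1$, $A_3+2A_1$, $2A_3$ and $A_7$.

A non-smooth point over $s=0$ satisfies $x^2=a$. With $b=a_6'(0)$, the substitution $y\mapsto y+b/x$ gives
\[
y^2+sxy+s^2(\cdots)=\psi(x),\qquad\psi=x^3+cx^2+ax+a_6(0)+b^2/x^2.
\]
The value $\psi(\sqrt a)=ca+a_6(0)+b^2/a$ can be made zero or non-zero by the choice of $c$. If it is non-zero, the surface is smooth over $s=0$. If it is zero, then $x^2+a$ is a simple factor of $\psi$, because $\psi'=x^2+a$, and we get one more regular form of $A_1$. This yields $3A_1$, $5A_1$, $A_3+A_1$, $A_3+3A_1$, $2A_3+A_1$ and $A_7+A_1$.

\subsection{The remaining configurations}
These are listed in Table \ref{Equations}. The last column is obtained from the partial derivatives, and $\partial F\neq0$ at each of the points listed there. So all these surfaces are regular.

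\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|c|c|l|l|}
\hline
p&\text{over }\kb&\text{equation}&\text{non-smooth points}\\ \hline\hline
7&A_6&w^2=x^3y+y^3z+az^3x&(x^3y:y^3z:az^3x)=(1:2:4)\\ \hline
5&A_4&y^2=x^3+x^2+s(s^5+a)&x=0,\ s^5=-a\\
&2A_4&y^2=x^3+x^2+s^5+a&y=0,\ x\in\{0,1\}\\
&E_8^0&y^2=x^3+s^5+a&x=0,\ s^5=-a\\ \hline
3&A_2&y^2=x^3+x^2+(s^2-1)(s^3+a)&x=0,\ s^3=-a\\
&2A_2&y^2=x^3+sx^2+s^6-a^2&x=0,\ s^3=\pm a\\
&A_8&y^2=x^3+(x+s^3)^2+a&x=-s^3,\ s^9=a\\ \hline
2&D_4^0&w^2z+y^2w=x^3+az^3&x=y=0,\ w^2=az^2\\
&D_5^0&w^2z+y^2w=x^2y+az^3&x=y=0,\ w^2=az^2\\
&D_4^0+A_1&w^2+y^2w=xyz(x+y)+a(x+z)^4&y=xz=0\\
&D_5^0+A_1&w^2+y^2w=x^2yz+a(x+z)^4&y=xz=0\\
&D_6^1&y^2+s^3y=(x^2+a)(x+s)&s=0,\ x^2=a\\
&E_7^2&y^2+s^3y=(x^2+a)x&s=0,\ x^2=a\\ \hline
\end{array}
\]
\caption{Non-smooth regular del Pezzo surfaces}\label{Equations}
\end{table}

For $p=7$, the non-smooth scheme is a fiber of an isogeny of tori of degree $7$. It is therefore curvilinear of length $7$, so the point is of geometric type $A_n$ with $\tau=7$, and $n=6$ by Lemma \ref{residue}(2). For $p=5$ and $p=3$, the geometric types are read off by completing the square.

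In the first four rows for $p=2$, set $z=1$ and substitute $w\mapsto w+a^{1/2}u^2+a^{1/4}uy$, where $u=1$ for the cubics and $u=x+1$ for the quartics. This replaces the term involving $a$ by $a^{1/4}uy^3$. In the first and third of these rows, the cubic part in $x,y$ is then separable, which gives $D_4$. In the other two it is $y(x+a^{1/8}y)^2$, and the term $y^2w$ gives $D_5$. In all four cases, $\tau=8$. The second point of each quartic has a smooth conic as its tangent cone. The last two rows are \eqref{newregular}. This proves Theorem \ref{regular}.\qed

\end{document}
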